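\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\heading}[1]{\vspace{2mm}\noindent{\bf #1.}}
\newcommand{\down}{{\vee}}
\newcommand{\up}{{\wedge}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\rt}{{\mathrm r}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Koszulity by truncating projectives]{Koszulity for the quasi-hereditary
covers of Khovanov's diagram algebra, by truncating projectives}
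\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan and Stroppel showed that the extended Khovanov algebras $K_\La$ are
Koszul, and that the minimal resolutions of their cell modules are described by
the polynomials of Lascoux and Sch\"utzenberger. We derive both facts from the
cellular basis, using one short exact sequence between quotients of projective
modules. The proof is valid over any field, treats finite and infinite blocks
together, and needs no projective functors.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In \cite{BS1}, Brundan and Stroppel attach a positively graded algebra $K_\La$
to each block $\La$ of weights. For our purposes a {\em weight} is a finite or
infinite word in the symbols $\down$ and $\up$, and a {\em block} consists of the
rearrangements of one such word. These algebras extend Khovanov's diagram algebra
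\cite{Kh}. They have a cellular basis of oriented circle diagrams, and each
$\la\in\La$ labels a projective module $P(\la)$, a cell module $V(\la)$ and an
irreducible module $L(\la)$.

This article gives a short proof of the main theorem of the sequel \cite{BS2}.
That theorem holds for every block and every ground field, and has two parts.

\heading{Koszulity}
The algebra $K_\La$ is Koszul (Theorem~\ref{koszul}).

\heading{Kazhdan-Lusztig polynomials}
Each $V(\la)$ has a linear projective resolution. The multiplicities of $P(\mu)$
in its terms are the coefficients of the polynomial $p_{\la,\mu}(q)$ given by the
formula of Lascoux and Sch\"utzenberger \cite{LS} (Corollary~\ref{cellres}).

\vspace{2mm}
The idea is to pass from $V(\la)$ to $P(\la)$ one cap at a time. Let $S$ be a set
of caps of $\la$ that contains every cap nested in one of its members. Let
$M(\la,S)$ be the quotient of $P(\la)$ in which only the caps in $S$ are allowed
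to be clockwise. Adding one more cap $c$ to $S$ gives an exact sequence
\begin{equation}\label{introseq}
0\longrightarrow M(\la^c,S)\langle1\rangle\longrightarrow M(\la,S\cup\{c\})
\longrightarrow M(\la,S)\longrightarrow0,
\end{equation}
where $\la^c$ is $\la$ with $c$ reversed. All three terms belong to the same
family, so an induction shows that the whole family has linear resolutions.
Koszulity then follows by applying the K\"unneth formula to the cell filtration
of $K_\La$. Apart from cellularity, we use just one rule for multiplying
diagrams, namely, that an anti-clockwise circle acts as a unit.

There are several earlier proofs. For finite blocks over $\mathbb C$, one can
identify $K_\La$-modules with perverse sheaves on a Grassmannian \cite{Br,S} and
quote \cite{BGS}. The diagrammatic proof in \cite{BS2} constructs geometric
bimodules, computes their tensor products, and determines how the resulting
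projective functors act on projective and cell modules. It then resolves the cell
modules by an induction through smaller blocks, following \cite{B}. Koszulity is
deduced from a theorem of \'Agoston, Dlab and Luk\'acs \cite{ADL} if $\La$ is
finite, and from a further argument with Koszul complexes if it is not.
Heidersdorf, Nehme and Stroppel \cite{HNS} have since extended the theorem of
\cite{ADL} to infinite highest weight categories; their resolutions of standard
modules again come from projective functors. Bowman, De Visscher, Hazi and Norton
\cite{BDHN} prove Koszulity for the Hecke categories of all Hermitian symmetric
pairs, which covers the finite blocks by \cite{BDHS}. Their induction rests on
identifying a singular Hecke category with a Hecke category of smaller rank. The
proof below stays inside one block, constructs no functors between blocks, and
quotes no criterion for Koszulity. Its only diagrammatic input is taken from
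\cite{BS1}, which is also the starting point of \cite{BS2}.

We have borrowed a number of ideas. Up to a shift, $M(\la,S)$ is the image of a
cell module under one of the projective functors of \cite{BS2}, and the case
$S=\varnothing$ of (\ref{introseq}) appears in that form in the proof of
\cite[Theorem 5.3]{BS2}. What we add is the direct construction of these modules
as truncated projectives, and the use of (\ref{introseq}) for all $S$, which makes
the functors unnecessary. In the Grothendieck group, (\ref{introseq}) is the
expansion of a cap in the graphical calculus for canonical bases; see \cite{FKK}.
Proving linearity for a whole family of cyclic modules at once is the method of
Koszul filtrations of Conca, Trung and Valla \cite{CTV}; see \cite{Pi} and
\cite{Ca} for versions for non-commutative algebras and for modules. Our last step
reproves the case we need of \cite{ADL,HNS}, together with a product formula of
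the kind found in \cite{CPS}. It is an algebraic form of the familiar computation
of Ext groups stratum by stratum; compare \cite[$\S$3.4]{BGS} and \cite{Zh}.

No result of \cite{BS2} is used in the proofs. We do not discuss the other topics
of that article, such as the double centraliser property and Kostant modules.

\vspace{2mm}
\noindent
{\em Notation.}
The ground field $\F$ is arbitrary. Modules are $\Z$-graded, bounded below, and
equal to the sum of their weight spaces $e_\la M$. The shift is given by
$M\langle j\rangle_d=M_{d-j}$. Numbered references to \cite{BS2} follow its arXiv
version.

\section{Diagrams}

We begin by recalling what we need from \cite{BS1}, and then compute one product.
The labels $\circ$ and $\times$ allowed there can be deleted without changing the
algebra, so we leave them out.

\heading{Weights and caps}
A {\em weight} $\la$ assigns a label $\la_i\in\{\down,\up\}$ to each vertex $i$ in
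an interval of $\Z$. It is required that, once finitely many vertices are
discarded, no $\down$ lies to the left of an $\up$. The {\em block} of $\la$
consists of the weights obtained from it by permuting finitely many labels. We fix
a block $\La$ for the rest of the article. For $\la,\mu\in\La$ and $k\in\Z$, put
$$
\ell_k(\la,\mu):=\sum_{i\leq k}\big(\delta_{\la_i,\down}-\delta_{\mu_i,\down}\big),
\qquad
\ell(\la,\mu):=\sum_{k\in\Z}\ell_k(\la,\mu).
$$
Both sums have finitely many non-zero terms, and
$\ell_k(\la,\mu)=\ell_k(\la,\nu)+\ell_k(\nu,\mu)$. In the {\em Bruhat order},
$\la\leq\mu$ means that $\ell_k(\la,\mu)\geq0$ for all $k$.

Read $\down$ as an opening bracket and $\up$ as a closing bracket. The matched
pairs $(i,j)$, $i<j$, are the {\em caps} of $\la$. They form a finite set
$C(\la)$. Whether $(i,j)$ is a cap depends only on $\la_i,\dots,\la_j$, and if it
is, each vertex strictly between $i$ and $j$ is an end of a cap nested in it. No
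unmatched $\down$ lies to the left of an unmatched $\up$. The cap diagram
$\ov\la$ consists of the caps, drawn above the line of vertices, and a ray at each
unmatched vertex. Its mirror image is the cup diagram $\un\la$.

For $T\subseteq C(\la)$, let $\la^T$ be the weight obtained by exchanging the two
labels at the ends of each cap in $T$. We abbreviate $\la^{\{c\}}$ to $\la^c$.
Say that a cap $(i,j)$ {\em covers} $k$ if $i\leq k<j$. Then
\begin{equation}\label{cover}
\ell_k(\la,\la^T)=\#\{c\in T\mid c\text{ covers }k\}.
\end{equation}
We write $\la\subset\nu$ if $\nu=\la^T$ for some $T$, which is then unique. This
implies $\la\leq\nu$. In the language of \cite{BS1}, it says that $\nu\ov\la$ is
an oriented cap diagram, and $T$ is its set of clockwise caps.

Given $\nu$ and $d$, there are only finitely many $\al$ with $\nu=\al^T$ and
$|T|\leq d$; cf.\ \cite[Lemma 2.4]{BS1}. Indeed, suppose that discarding $N$
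vertices of $\nu$ leaves no $\down$ to the left of an $\up$. Then $\al$ has at most
$N+d$ caps. So each of them has width less than $2(N+d)$, and each covers one of
the finitely many $k$ with $\nu_k\neq\nu_{k+1}$.

\heading{The cellular basis}
The algebra $K:=K_\La$ has a basis of oriented circle diagrams
$$
(\un\al\,\nu\,\ov\be),\qquad \al,\be,\nu\in\La,\quad\al\subset\nu\supset\be.
$$
If $\nu=\al^T=\be^U$, this vector has degree $|T|+|U|$. We call $\nu$ its
{\em middle weight}. The vectors $e_\la:=(\un\la\la\ov\la)$ are orthogonal
idempotents that span $K_0$, and $(\un\al\nu\ov\be)\in e_\al Ke_\be$. Put
$P(\la):=Ke_\la$, and let $L(\la)$ be its one dimensional quotient in degree zero.
Each $e_\al Ke_\be$ is finite dimensional. By the previous paragraph, $P(\la)$ is
finite dimensional in each degree. The reflection
$(\un\al\nu\ov\be)\mapsto(\un\be\nu\ov\al)$ is an anti-automorphism of $K$, and it
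turns a left module $M$ into a right module $M^\rt$.

Let $K^{\geq\nu}$ be the span of the basis vectors with middle weight $\geq\nu$,
and define $K^{>\nu}$ and $K^{\not\leq\nu}$ in the same way. The following is the
cellularity of $K$, which is \cite[Theorem 4.4(i)--(ii)]{BS1} together with its
mirror image. The modules $V(\nu)$ are the {\em cell modules} of
\cite[$\S$5]{BS1}.

\begin{Theorem}[Brundan and Stroppel]\label{cellular}
The basis vectors with middle weight in a given upward closed subset of $\La$ span
a two-sided ideal of $K$. For each $\nu\in\La$ there is a graded left module
$V(\nu)$ with basis $\{v_\al\mid\al\subset\nu\}$, where $\deg v_\al=|T|$ if
$\nu=\al^T$, such that
$$
K^{\geq\nu}/K^{>\nu}\longrightarrow V(\nu)\otimes_\F V(\nu)^\rt,
\qquad(\un\al\nu\ov\be)\mapsto v_\al\otimes v_\be
$$
is an isomorphism of graded bimodules.
\end{Theorem}

\heading{A product formula}
A product $(\un\al\nu\ov\be)(\un\be\nu'\ov\gamma)$ is computed by the surgery
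procedure of \cite[$\S$6]{BS1}. One draws the first diagram below the second and
joins the facing rays. Then one replaces the facing pairs of a cap and a cup, one
pair at a time, by two vertical segments, re-orienting the diagram after each such
surgery. We need the rule for re-orienting in just one case: {\em when an
anti-clockwise circle is merged with another circle or with a line, the result is
oriented like that other component.} Anti-clockwise and clockwise circles stand
for $1$ and $x$ in $\F[x]/(x^2)$, and the rule says that $1$ is the unit.

\begin{Lemma}\label{product}
Suppose that $\la\subset\ka$, that $T\subseteq C(\la)\cap C(\ka)$, and that
$\nu=\ka^T$. Then $\la\subset\nu$, and for all $\al\subset\nu$ we have
$$
(\un\al\,\nu\,\ov\ka)(\un\ka\,\ka\,\ov\la)\equiv(\un\al\,\nu\,\ov\la)
\pmod{K^{>\nu}}.
$$
\end{Lemma}

\begin{proof}
If $\ka=\la^U$, then $U$ is disjoint from $C(\ka)$, so $\nu=\la^{T\cup U}$. By
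Theorem~\ref{cellular}, the congruence is equivalent to the equation
$v_\ka\cdot(\un\ka\ka\ov\la)=v_\la$ in $V(\nu)^\rt$. This does not involve $\al$,
so we may take $\al=\ka$.

The first factor now consists of vertical lines and one circle for each
$c\in C(\ka)$. The surgery at $c$ merges this circle with the component above it.
If $c\notin T$, the circle is anti-clockwise, so that component keeps its
orientation. If $c\in T$, the circle is clockwise. As $c$ is also a cap of $\la$,
the component above it is the anti-clockwise circle through the two ends of $c$,
and the merged circle is clockwise. Thus the product is the second factor with the
circles indexed by $T$ reversed, which is $(\un\ka\nu\ov\la)$.
\end{proof}

\begin{Remark}
The mirror image of this lemma is a special case of
\cite[Theorem 3.3(iii)]{BS2}, which asserts in particular that
$(\un\al\la\ov\la)(\un\la\mu\ov\be)\equiv(\un\al\mu\ov\be)$ whenever all three
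diagrams are oriented. That assertion needs an extra hypothesis in general: for
$\al=\down\down\up\up$, $\la=\down\up\down\up$ and $\mu=\up\down\up\down$, the
degrees of the two sides differ by two. We use neither it nor its counterpart
\cite[Theorem 4.4(iii)]{BS1}.
\end{Remark}

\section{Truncated projective modules}

In this section we define the modules $M(\la,S)$ and establish (\ref{introseq}).

\heading{Between cell modules and projectives}
Call a subset $S\subseteq C(\la)$ {\em inner} if every cap nested in a member of
$S$ belongs to $S$. For such a set, define
$$
M(\la,S):=\big(K/K^{\not\leq\omega}\big)e_\la,\qquad\text{where }\omega:=\la^S.
$$

\begin{Lemma}\label{basis}
The images of the vectors $(\un\al\,\la^T\,\ov\la)$, for $T\subseteq S$ and
$\al\subset\la^T$, form a basis of $M(\la,S)$. In particular,
$M(\la,C(\la))=P(\la)$ and $M(\la,\varnothing)\cong V(\la)$.
\end{Lemma}

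\begin{proof}
For the first statement we must show that $\la^T\leq\la^S$ if and only if
$T\subseteq S$. The ``if'' part is clear from (\ref{cover}). Conversely, let
$(i,j)\in T\setminus S$. As $S$ is inner, no cap in $S$ covers $i$, so
$\ell_i(\la^T,\la^S)<0$ by (\ref{cover}). For $S=\varnothing$ we obtain
$(K^{\geq\la}/K^{>\la})e_\la$, which is $V(\la)$ by Theorem~\ref{cellular}.
\end{proof}

\heading{Adding a cap}
Let $S\subseteq C(\la)$ be inner. Call a cap $c\in C(\la)\setminus S$
{\em addable} if $S\cup\{c\}$ is inner. If $S\neq C(\la)$, then any cap of least
width outside $S$ is addable. Since $c$ is not nested in a member of $S$, the
weights $\la$ and $\la^c$ agree on $[i,j]$ for every $(i,j)\in S$. Hence $S$ is
also an inner subset of $C(\la^c)$.

\begin{Theorem}\label{ses}
If $S\subseteq C(\la)$ is inner and $c$ is addable, there is an exact sequence of
graded $K$-modules
$$
0\longrightarrow M(\la^c,S)\langle1\rangle\longrightarrow M(\la,S\cup\{c\})
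\longrightarrow M(\la,S)\longrightarrow0.
$$
\end{Theorem}

\begin{proof}
Put $\ka:=\la^c$, so that $\ka^T=\la^{T\cup\{c\}}$ for all $T\subseteq S$. Taking
$T=S$, we see that $M(\ka,S)=Ae_\ka$ and $M(\la,S\cup\{c\})=Ae_\la$ for one and the
same quotient algebra $A$ of $K$. By Lemma~\ref{basis}, the kernel $N$ of the
natural surjection $Ae_\la\to M(\la,S)$ has a basis consisting of the vectors
$(\un\al\,\ka^T\,\ov\la)$ with $T\subseteq S$ and $\al\subset\ka^T$. One of these is
$z:=(\un\ka\ka\ov\la)$, which has degree one. So right multiplication by $z$ is a
homomorphism $Ae_\ka\langle1\rangle\to N$.

For each $\al$, the spaces $e_\al Ae_\ka$ and $e_\al N$ have bases indexed by the
same finite set of middle weights, namely, the $\ka^T$ with $T\subseteq S$ and
$\al\subset\ka^T$. In these bases our homomorphism is unitriangular by
Lemma~\ref{product}. Hence it is an isomorphism.
\end{proof}

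For example, the module $M:=M(\down\down\up\up,\{(2,3)\})$ occurs in the sequences
\begin{equation}\label{example}
\begin{gathered}
0\to P(\up\down\up\down)\langle1\rangle\to P(\down\down\up\up)\to M\to0,\\
0\to V(\down\up\down\up)\langle1\rangle\to M\to V(\down\down\up\up)\to0.
\end{gathered}
\end{equation}

\section{Koszulity and Kazhdan-Lusztig polynomials}

Identify $K_0$ with $K/K_{>0}=\bigoplus_\mu L(\mu)$, and put
$H_n(M):=\Tor^K_n(K_0,M)$. By the graded Nakayama lemma, every module $M$ has a
minimal projective resolution, and its $n$th term is $K\otimes_{K_0}H_n(M)$. In
other words, $P(\mu)\langle d\rangle$ occurs in that term with multiplicity
$\dim e_\mu H_n(M)_d$. The resolution is {\em linear} if each $H_n(M)$ is
concentrated in degree $n$. The algebra $K$ is {\em Koszul} if $K_0$ has a linear
resolution, or equivalently, if every $L(\mu)$ has one.

\heading{Linear resolutions}
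We deal with the truncated projectives first.

\begin{Theorem}\label{linear}
Every $M(\la,S)$ has a linear projective resolution. If $c$ is addable, then there
is an isomorphism of graded $K_0$-modules
\begin{equation}\label{betti}
H_n(M(\la,S))\cong H_n(M(\la,S\cup\{c\}))\oplus H_{n-1}(M(\la^c,S))\langle1\rangle.
\end{equation}
\end{Theorem}

\begin{proof}
We show that $H_n(M(\la,S))$ is concentrated in degree $n$ for all pairs
$(\la,S)$, by induction on $n$ and, for fixed $n$, on $|C(\la)\setminus S|$. This is
trivial if $n<0$. It is also clear if $S=C(\la)$, when the module is $P(\la)$.
Otherwise choose an addable cap $c$. Theorem~\ref{ses} gives an exact sequence
$$
H_n(M(\la,S\cup\{c\}))\longrightarrow H_n(M(\la,S))\longrightarrow
H_{n-1}(M(\la^c,S))\langle1\rangle.
$$
The outer terms are concentrated in degree $n$ by induction, hence so is the middle
one. Now that linearity is known, all the maps
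$H_m(M(\la^c,S))\langle1\rangle\to H_m(M(\la,S\cup\{c\}))$ in the long exact
sequence vanish for degree reasons. This gives (\ref{betti}).
\end{proof}

\begin{Theorem}\label{koszul}
The algebra $K_\La$ is Koszul for every block $\La$. Moreover,
\begin{equation}\label{kunneth}
\dim e_\la H_n(L(\mu))=\sum_{\nu\in\La}\ \sum_{a+b=n}
\dim e_\la H_a(V(\nu))\cdot\dim e_\mu H_b(V(\nu)).
\end{equation}
\end{Theorem}

\begin{proof}
Let $F$ and $G$ be the minimal projective resolutions of $L(\la)^\rt$ and $L(\mu)$.
For a graded bimodule $X$, let $\Phi(X)$ be the total complex of
$F\otimes_KX\otimes_KG$. The functor $\Phi$ is exact, and the $n$th homology of
$\Phi(K)$ is $\Tor^K_n(L(\la)^\rt,L(\mu))=e_\la H_n(L(\mu))$.

For $m\in\Z$, let $J_m$ be the span of the basis vectors whose middle weight $\nu$
satisfies $\ell(\la,\nu)\geq m$. The function $\ell(\la,-)$ is strictly increasing
in the Bruhat order. So by Theorem~\ref{cellular}, $J_m$ is an ideal and
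$$
\Phi(J_m)/\Phi(J_{m+1})\cong\bigoplus_{\ell(\la,\nu)=m}
\big(F\otimes_KV(\nu)\big)\otimes_\F\big(V(\nu)^\rt\otimes_KG\big).
$$
The two factors have homology $e_\la H_*(V(\nu))$ and, by reflection,
$e_\mu H_*(V(\nu))$. By the K\"unneth formula, the $n$th homology of the summand
indexed by $\nu$ is
$\bigoplus_{a+b=n}e_\la H_a(V(\nu))\otimes e_\mu H_b(V(\nu))$. This is
concentrated in degree $n$, by Theorem~\ref{linear} with $S=\varnothing$.

Now fix a degree $d$. The $n$th terms of $F$ and $G$ vanish in degrees below $n$
and are finite dimensional in each degree. Hence only finitely many of their
indecomposable summands are generated in degree at most $d$, and $\Phi(K)_d$ is a
finite direct sum of graded pieces of spaces $e_\al Ke_\be$. Consequently
$\Phi(J_m)_d$ equals $\Phi(K)_d$ for $m\ll0$ and is zero for $m\gg0$. We have
obtained a finite filtration of $\Phi(K)_d$ whose sections have homology only in
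homological degree $d$. So the same is true of $\Phi(K)_d$, and the dimensions of
the homology groups add up. This proves both assertions.
\end{proof}

\heading{The formula of Lascoux and Sch\"utzenberger}
It remains to solve the recursion (\ref{betti}). Fix $\mu\in\La$. A
{\em labelling} is a function $f:C(\mu)\to\Z_{\geq0}$ such that $f(c')\geq f(c)$
whenever $c'$ is nested in $c$. Let $|f|$ be the sum of its values. For $k\in\Z$,
let $f_k$ be its value on the innermost cap covering $k$, or $0$ if there is no
such cap. Given $\la\in\La$, write $\ell_k$ for $\ell_k(\la,\mu)$. The definitions
show that
\begin{equation}\label{monotone}
\begin{aligned}
\mu_k=\down\quad&\Longrightarrow\quad f_{k-1}\leq f_k\ \text{ and }\ \ell_{k-1}\geq\ell_k,\\
\mu_k=\up\quad&\Longrightarrow\quad f_{k-1}\geq f_k\ \text{ and }\ \ell_{k-1}\leq\ell_k.
\end{aligned}
\end{equation}

Let $S\subseteq C(\la)$ be inner. If $S\subseteq C(\mu)$, let $D(\la,S)$ be the set
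of labellings such that $f_k\leq\ell_k$ for all $k$, with equality whenever $k$ is
covered by a cap in $S$. If $S\not\subseteq C(\mu)$, let $D(\la,S):=\varnothing$.
Define
$$
p^S_{\la,\mu}(q):=\sum_{f\in D(\la,S)}q^{\ell(\la,\mu)-2|f|},
\qquad p_{\la,\mu}(q):=p^\varnothing_{\la,\mu}(q).
$$

This $p_{\la,\mu}(q)$ is the polynomial of \cite[$\S$5]{BS2}. The definition there
requires $\la\leq\mu$, and imposes $f_k\leq\ell_k$ only when $(k,k+1)\in C(\mu)$.
To see that these conditions suffice, start at any $k$ covered by a cap of $\mu$.
Increase $k$ as long as $\mu_{k+1}=\down$, then decrease it as long as $\mu_k=\up$.
This ends at a cap $(k,k+1)$, and by (\ref{monotone}) it never increases
$\ell_k-f_k$. When $\La$ is finite, $p_{\la,\mu}(q)$ is, up to normalisation, a
Kazhdan-Lusztig polynomial of a Grassmannian by \cite[Th\'eor\`eme 7.8]{LS}.

The next lemma extends the recursion of \cite[Lemme 6.6]{LS}, which corresponds to
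the case $S=\varnothing$ of (iii), and it is proved in the same way.

\begin{Lemma}\label{recursion}
Let $S\subseteq C(\la)$ be inner.
\begin{itemize}
\item[(i)] $p^S_{\la,\mu}(q)$ is a polynomial in $q$.
\item[(ii)] If $S=C(\la)$, then $p^S_{\la,\mu}(q)=\delta_{\la,\mu}$.
\item[(iii)] If $c$ is addable, then
$p^S_{\la,\mu}(q)=p^{S\cup\{c\}}_{\la,\mu}(q)+q\,p^S_{\la^c,\mu}(q)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $f\in D(\la,S)$. All $\ell_k$ are non-negative, and for each
$c=(i,j)\in C(\mu)$ we have $f(c)\leq\ell_i$ and $f(c)\leq\ell_{j-1}\leq\ell_j$.
Summing over $c$ gives $2|f|\leq\ell(\la,\mu)$.

(ii) If $D(\la,C(\la))$ is non-empty, then $\la\leq\mu$, and the two weights differ
only at unmatched vertices of $\la$. If $\la<\mu$, the first vertex where they
differ is labelled $\down$ in $\la$ and the last is labelled $\up$. This is
impossible for unmatched vertices. So $\la=\mu$, in which case the set consists of
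the zero labelling.

(iii) We may assume that $S\subseteq C(\mu)$, since otherwise all three terms are
zero. Write $c=(i,j)$, and let $R\subseteq S$ be the set of caps nested in $c$.
These are caps of both $\la$ and $\mu$, and their ends are all the vertices
strictly between $i$ and $j$. Hence $\ell_k$ takes a constant value $h$ on the
$2|R|+1$ integers $i\leq k<j$. Also, each cap in $C(\mu)\setminus R$ covers all of
these integers or none, so $f_k=f_i$ for each of them that is not covered by a cap
in $R$. In particular, $f_{j-1}=f_i$. No cap in $S\setminus R$ covers any of them.
So the conditions defining $D(\la,S)$ for $i\leq k<j$ amount to
$$
f=h\text{ on }R,\qquad f_i\leq h.
$$
These imply the inequalities in the definition of a labelling that involve $R$. The
conditions for the other $k$ do not involve the values of $f$ on $R$.

Replacing $\la$ by $\la^c$ changes $h$ to $h-1$ and leaves the other $\ell_k$
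alone. Therefore subtracting $1$ from the values on $R$ is a bijection from
$\{f\in D(\la,S)\mid f_i<h\}$ to $D(\la^c,S)$. It lowers the exponent of $q$ by
$(2|R|+1)-2|R|=1$.

It remains to check that $\{f\in D(\la,S)\mid f_i=h\}=D(\la,S\cup\{c\})$. This is
clear if $c\in C(\mu)$. If $c\notin C(\mu)$, then $\mu_i=\up$ or $\mu_j=\down$. By
(\ref{monotone}), any $f\in D(\la,S)$ then satisfies
$$
f_i\leq f_{i-1}\leq\ell_{i-1}=h-1\qquad\text{or}\qquad
f_i=f_{j-1}\leq f_j\leq\ell_j=h-1,
$$
respectively. So in this case both sets are empty.
\end{proof}

\begin{Theorem}\label{formula}
For all $\la,\mu\in\La$ and every inner subset $S\subseteq C(\la)$,
$$
\sum_{n\geq0}q^n\dim e_\mu H_n(M(\la,S))=p^S_{\la,\mu}(q).
$$
\end{Theorem}

\begin{proof}
Compare the coefficients of $q^n$, by the same induction as in
Theorem~\ref{linear}. They agree for $n<0$ and for $S=C(\la)$ by
Lemma~\ref{recursion}(i) and (ii). They satisfy the same recursion by
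(\ref{betti}) and Lemma~\ref{recursion}(iii).
\end{proof}

For example, if $\la=\down\down\up\up$ and $\mu=\up\down\up\down$, the only cap of
$\mu$ can be labelled $1$ or $0$, so $p_{\la,\mu}(q)=q+q^3$. The two terms come from
the left hand ends of the two sequences in (\ref{example}).

Taking $S=\varnothing$ recovers \cite[Theorem 5.3 and Corollary 5.5]{BS2}, along
with the product formula in \cite[Corollary 5.15]{BS2}.

\begin{Corollary}\label{cellres}
Write $p_{\la,\mu}(q)=\sum_np^{(n)}_{\la,\mu}q^n$. The $n$th term of the minimal
projective resolution of $V(\la)$ is
$\bigoplus_{\mu\in\La}P(\mu)\langle n\rangle^{\oplus p^{(n)}_{\la,\mu}}$. Moreover,
\begin{align*}
\sum_{n\geq0}q^n\dim\Ext^n_K(V(\la),L(\mu))&=p_{\la,\mu}(q),\\
\sum_{n\geq0}q^n\dim\Ext^n_K(L(\la),L(\mu))&=\sum_{\nu\in\La}p_{\nu,\la}(q)\,p_{\nu,\mu}(q).
\end{align*}
Both $\Ext^n$ groups are concentrated in degree $-n$, and they vanish unless
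$n\equiv\ell(\la,\mu)\pmod2$.
\end{Corollary}

\begin{proof}
The first statement combines Lemma~\ref{basis} with Theorems~\ref{linear}
and~\ref{formula}. The functor $\Hom_K(-,L(\mu))$ kills the differentials of a
minimal resolution, so $\Ext^n_K(M,L(\mu))$ is the graded dual of $e_\mu H_n(M)$.
The rest follows from Theorems~\ref{koszul} and~\ref{formula}, since every exponent
in $p_{\la,\mu}(q)$ has the parity of $\ell(\la,\mu)$.
\end{proof}

\end{document}
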